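# A SHORT PROOF OF THE MIXTURE REPRESENTATION OF $\pi$ AND OF ITS TRUNCATION BOUND

Claude

*Autonomous unpublished manuscript*

Suppose that an irreducible Markov chain has invariant probability measure $\pi$ and satisfies a one-step minorization condition. Hobert and Robert [*Ann. Appl. Probab.* **14** (2004) 1295–1305] expressed $\pi$ as a mixture indexed by the time since the last regeneration and, under a geometric drift condition, bounded the error made by truncating the mixture. We prove both theorems from the definitions. The representation follows by subtracting the mixture from $\pi$ and comparing total masses. No recurrence theory is used, and Kac's formula is a byproduct. The truncation bound follows from one application of Hölder's inequality, which replaces the regeneration time estimates of Roberts and Tweedie [*Stochastic Process. Appl.* **80** (1999) 211–229].

**1. Recovering the mixture from invariance.** Consider a Markov chain $X=\{X_n\}_{n\ge0}$ on a measurable space $(\mathsf X,\mathcal B(\mathsf X))$, with transition kernel $P$ and invariant probability measure $\pi$. For a measure $\xi$, a kernel $K$ and a function $f\geq 0$, write
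$$\xi(f)=\int f\,d\xi,\qquad \xi K(A)=\int K(x,A)\,\xi(dx),\qquad Kf(x)=\int f(y)\,K(x,dy).$$
The chain is *$\pi$-irreducible* if $\sum_n P^n(x,A)>0$ for every $x$ whenever $\pi(A)>0$. The *minorization condition* is that, for some set $C$ with $\pi(C)>0$, some $\varepsilon\in(0,1]$ and some probability measure $\nu$,

$$P(x,\cdot)\ge\varepsilon\nu(\cdot)\qquad\text{for all }x\in C. \tag{1}$$

For $x\in C$, put $R(x,\cdot)=[P(x,\cdot)-\varepsilon\nu(\cdot)]/(1-\varepsilon)$, with $R=0$ when $\varepsilon=1$.

The *split chain* of Athreya and Ney (1978) and Nummelin (1978) attaches to each $X_n$ a fresh coin $\delta_n\sim\mathrm{Ber}(\varepsilon)$. The next state $X_{n+1}$ is drawn from $P(X_n,\cdot)$ if $X_n\notin C$. If $X_n\in C$, it is drawn from $\nu$ when $\delta_n=1$ and from $R(X_n,\cdot)$ when $\delta_n=0$. Let $\alpha=C\times\{1\}$, and let $\tau_\alpha$ be the first $n\ge1$ with $(X_n,\delta_n)\in\alpha$. The symbols $\Pr_\alpha$ and $E_\alpha$ refer to a start in $\alpha$, so that $X_1\sim\nu$. The weights and components of the mixture are

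$$p_t=\frac{\Pr_\alpha(\tau_\alpha\ge t)}{E_\alpha(\tau_\alpha)},\qquad Q_t(A)=\Pr\nolimits_\alpha(X_t\in A\mid\tau_\alpha\ge t),\qquad t\geq 1. \tag{2}$$

When the conditioning event is null, $Q_t$ may be any probability measure.

We work with the nonnegative kernel $K(x,\cdot)=P(x,\cdot)-\varepsilon I_C(x)\nu(\cdot)$. By definition, every finite measure $\xi$ satisfies

$$\xi P=\xi K+\varepsilon\,\xi(C)\,\nu. \tag{3}$$

Given $X_t=x$ and the earlier history, the probability that $(X_t,\delta_t)\notin\alpha$ and $X_{t+1}\in A$ is $P(x,A)$ for $x\notin C$ and $(1-\varepsilon)R(x,A)$ for $x\in C$. In both cases it equals $K(x,A)$. Hence, by induction on $t$,

$$\Pr\nolimits_\alpha(X_t\in A,\ \tau_\alpha\ge t)=\nu K^{t-1}(A). \tag{4}$$

The following is Theorem 1 of Hobert and Robert (2004), without their assumption of Harris recurrence.

THEOREM 1. *Suppose that $P$ has invariant probability measure $\pi$, is $\pi$-irreducible and satisfies* (1). *Then $E_\alpha(\tau_\alpha)=1/[\varepsilon\pi(C)]<\infty$ and, for every $A\in\mathcal B(\mathsf X)$,*

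$$\pi(A)=\sum_{t=1}^\infty p_t\,Q_t(A). \tag{5}$$

PROOF. Put $c=\varepsilon\pi(C)$ and $\mu=c\sum_{t\ge1}\nu K^{t-1}$. By (3), $\pi=c\nu+\pi K$. Substituting this equation into itself gives

$$\pi=c\sum_{t=1}^{M}\nu K^{t-1}+\pi K^M\qquad\text{for all }M, \tag{6}$$

so $\mu\le\pi$. Since also $\mu=c\nu+\mu K$, the difference $\rho=\pi-\mu$ is a finite nonnegative measure with $\rho K=\rho$. Then (3) reads
$$\rho P=\rho+\varepsilon\rho(C)\nu .$$
But $\rho P$ and $\rho$ have the same total mass, so $\rho(C)=0$ and $\rho P=\rho$. Therefore
$$\int\sum_{n\ge0}P^n(x,C)\,\rho(dx)=\sum_{n\geq 0}\rho(C)=0.$$
The integrand is strictly positive by irreducibility, so $\rho=0$. By (4), this says that
$$\pi(A)=c\sum_{t\ge1}\Pr\nolimits_\alpha(X_t\in A,\ \tau_\alpha\ge t).$$
Taking $A=\mathsf X$ gives $c\,E_\alpha(\tau_\alpha)=1$, and (5) follows. $\square$

REMARK 1. Because $\rho\le\pi$, the proof needs $\sum_{n\ge0}P^n(x,C)>0$ only for $\pi$-almost every $x$. This condition is also necessary for $\pi=\mu$. If the sum vanishes on a set $D$, then $K^M(x,\cdot)=P^M(x,\cdot)$ for $x\in D$, so the remainder in (6) has mass at least $\pi(D)$ for every $M$.

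The representation has a long history; see Asmussen, Glynn and Thorisson (1992). The series $\mu$ and its minimality are classical [Nummelin (1984), Chapter 5], and Nummelin (2002) gives an elementary account aimed at Markov chain Monte Carlo (MCMC). Subtracting the minimal solution and appealing to irreducibility is the textbook proof of uniqueness on a countable space [Norris (1997), Theorem 1.7.6], where recurrence is used to show that the minimal solution is invariant.

Other derivations likewise need a recurrence statement, either proved or assumed. Hobert and Robert apply Theorems 10.2.1 and 10.2.2 of Meyn and Tweedie (1993) to the split chain. Jerison (2019, Lemma 2.1) assumes that the regeneration time is almost surely finite from every start and has finite mean from $\nu$. He then verifies invariance and proves uniqueness by a Hahn decomposition. Zheng, Infanger and Glynn (2022) iterate as in (6), under the assumption that $\sum_nK^n(x,\mathsf X)<\infty$ for all $x$. Douc, Durmus, Enfroy and Olsson (2022) give a short proof of Kac's formula under an accessibility condition like that of Remark 1. They first show that accessibility implies almost sure return, using a theorem on shift-invariant random variables, and then make a last-exit decomposition.

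The ingredients of our proof are thus familiar, and the simplification lies in omitting the recurrence step. Comparing the masses of $\rho P$ and $\rho$ shows at once that $\rho$ is invariant and that it vanishes on $C$. We never need to show first that the split chain returns to $\alpha$, that $\mu$ is invariant, or that the invariant probability measure is unique.

**2. The case where $C=\mathsf X$: geometric weights.** Here $K=(1-\varepsilon)R$ and $c=\varepsilon$, so the identity $\pi=\mu$ becomes explicit.

COROLLARY 1. *If the hypotheses of Theorem* 1 *hold with $C=\mathsf X$, then*
$$\pi=\sum_{t=1}^\infty\varepsilon(1-\varepsilon)^{t-1}\,\nu R^{t-1}.$$

This formula is due to Breyer and Roberts (2001). Hobert and Robert (2004) explain how it yields the Multigamma Coupler of Murdoch and Green (1998).

**3. The general case: truncating the mixture.** Suppose now that there are a function $V:\mathsf X\to[1,\infty)$ and constants $\lambda\in(0,1)$ and $b<\infty$ for which the *drift condition*

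$$PV\le\lambda V+bI_C \tag{7}$$

holds. We use the constants of Hobert and Robert (2004). Let $a=\sup_{x\in C}PV(x)$, which must be finite for their bound to have content, and let $J=(a-\varepsilon)/\lambda$. Note that $\varepsilon\nu(V)\le a$ by (1). Set $\beta^*=\lambda^{-1}$ if $J<1$ or $\varepsilon=1$, and otherwise set
$$\beta^*=\exp\left\{\frac{\log\lambda\,\log(1-\varepsilon)}{\log J-\log(1-\varepsilon)}\right\}.$$
For $\beta\in(1,\beta^*)$, define
$$\phi=\frac{\log\beta}{\log\lambda^{-1}},\qquad \theta=J^\phi(1-\varepsilon)^{1-\phi},\qquad g=\beta\,[\nu(V)]^\phi\,\frac{1-\beta(1-\varepsilon)}{1-\theta}.$$
The restriction on $\beta$ is used only through

$$0<\phi<1\quad\text{and}\quad\theta<1. \tag{8}$$

These inequalities are immediate if $J<1$ or $\varepsilon=1$. Otherwise, with $L=-\log(1-\varepsilon)$, the condition $\beta<\beta^*$ reads $\phi(\log J+L)<L$, which gives both $\phi<1$ and $\log\theta<0$.

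Hobert and Robert import the estimate $\Pr_\alpha(\tau_\alpha\ge t)\le g\beta^{-t}$ from Theorems 2.3 and 4.1 of Roberts and Tweedie (1999). We obtain it by showing that $K$ contracts $V^\phi$ everywhere, including on $C$.

THEOREM 2. *Assume* (1) *and* (7), *and let $\beta\in(1,\beta^*)$. Then $K(V^\phi)\le\beta^{-1}V^\phi$ and, for all $t\ge1$,*

$$\Pr\nolimits_\alpha(\tau_\alpha\ge t)\le[\nu(V)]^\phi\beta^{1-t}\le g\,\beta^{-t}. \tag{9}$$

PROOF. Hölder's inequality gives
$$K(V^\phi)(x)\le[KV(x)]^\phi\,[K(x,\mathsf X)]^{1-\phi}.$$
For $x\notin C$, the right side is at most $\lambda^\phi V(x)^\phi$ by (7). For $x\in C$, we have $KV(x)=PV(x)-\varepsilon\nu(V)\le\lambda J$ and $K(x,\mathsf X)=1-\varepsilon$. The right side is then at most $\lambda^\phi\theta$, which is at most $\lambda^\phi V(x)^\phi$ by (8). Since $\lambda^\phi=\beta^{-1}$, the contraction is proved. By (4), $V\geq1$ and Jensen's inequality,
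$$\Pr\nolimits_\alpha(\tau_\alpha\ge t)\le\nu K^{t-1}(V^\phi)\le\beta^{1-t}\nu(V^\phi)\le\beta^{1-t}[\nu(V)]^\phi .$$
Finally, $a\ge1$ gives $\theta=\beta(a-\varepsilon)^\phi(1-\varepsilon)^{1-\phi}\ge\beta(1-\varepsilon)$, so the fraction in the definition of $g$ is at least one. $\square$

REMARK 2. The first bound in (9) is known. It follows from Theorem 1.7 of Jerison (2019), whose proof passes through exponential moments of the hitting time of $C$. The proof above involves no hitting times. The use of Hölder's inequality to merge a local contraction with a drift condition is borrowed from the coupling literature; see Hairer, Mattingly and Scheutzow (2011), Douc, Moulines, Priouret and Soulier (2018, Section 20.4) and Qin (2024). Here it is applied to the killed kernel of a single chain, where it produces exactly the rate $\beta^*$.

For a positive integer $M$, define the truncated mixture
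$$\tilde\pi=\sum_{t=1}^M\tilde p_t\,Q_t,\qquad \tilde p_t=\frac{\Pr_\alpha(\tau_\alpha\ge t)}{\sum_{s=1}^M\Pr_\alpha(\tau_\alpha\ge s)}.$$
We write $\|\xi\|=|\xi|(\mathsf X)$, the larger of the two usual normalizations of total variation. The last assertion below is Theorem 3 of Hobert and Robert (2004).

THEOREM 3. *Add* (7) *to the hypotheses of Theorem* 1, *and let $\beta\in(1,\beta^*)$. Then*

$$\|\pi-\tilde\pi\|\le\frac{2\varepsilon\pi(C)\,[\nu(V)]^\phi}{\beta-1}\,\beta^{1-M}\le\frac{2g}{\beta-1}\,\beta^{-M}. \tag{10}$$

*In particular, for any $\gamma>0$, we have $\|\pi-\tilde\pi\|\le\gamma$ whenever*
$$M>\log\left[\frac{2g}{\gamma(\beta-1)}\right]\Big/\log\beta .$$

PROOF. Let $r=\sum_{t>M}p_t$. By (5), $\pi-\tilde\pi=\sum_{t>M}p_tQ_t-r\tilde\pi$. This is a difference of two nonnegative measures of mass $r$, so $\|\pi-\tilde\pi\|\le2r$. By Theorem 1, $p_t=\varepsilon\pi(C)\Pr_\alpha(\tau_\alpha\ge t)$. Summing (9) over $t>M$ and using $\varepsilon\pi(C)\le1$ gives (10). $\square$

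**4. An application to the choice of $M$.** Hobert and Robert (2004) give algorithms for sampling from $\tilde\pi$, and propose it as a starting distribution that makes burn-in unnecessary. Their value of $M$ depends on $\nu(V)$ and on a choice of $\beta$, and the constant $g$ can diverge as $\beta\uparrow\beta^*$. The first bound in (10) avoids these difficulties. Since $\varepsilon\pi(C)[\nu(V)]^\phi\le\varepsilon\nu(V)\le a$, we may let $\beta\uparrow\beta^*$ to obtain
$$\|\pi-\tilde\pi\|\le\frac{2a}{\beta^*-1}\,(\beta^*)^{1-M}.$$
Moreover, $\|\tilde\pi P^n-\pi\|=\|(\tilde\pi-\pi)P^n\|\le\|\tilde\pi-\pi\|$. Hence, if
$$M\ge1+\log\left[\frac{2a}{\gamma(\beta^*-1)}\right]\Big/\log\beta^*,$$
an MCMC run started from $\tilde\pi$ has every marginal distribution within $\gamma$ of $\pi$. This choice of $M$ depends only on $\varepsilon$, $\lambda$, $a$ and $\gamma$.
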